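\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}

\begin{document}
\title[Equations with arbitrary L\'evy operators]{On $L_p$-theory for parabolic and elliptic equations with arbitrary L\'evy operators in the whole space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study elliptic and parabolic equations driven by a L\'evy operator, with regularity measured by a second L\'evy operator. For each problem we give a condition on the two symbols that is necessary and sufficient for the $L_p$-estimate. No scaling, symmetry or comparison of L\'evy measures is assumed, and the parabolic coefficients are only measurable in time. In particular, a bounded quotient of two L\'evy symbols is an $L_p$-multiplier, with norm at most $2\max\{p,p/(p-1)\}$ times its supremum. The factor $2$ is asymptotically optimal, and the weak type $(1,1)$ estimate is false.
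\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\LL$ be the class of all L\'evy operators on $\R^d$,
\[
L\varphi(x)=\operatorname{tr}(AD^2\varphi(x))+b\cdot\nabla\varphi(x)+\int\big[\varphi(x+y)-\varphi(x)-1_{|y|\le1}\,y\cdot\nabla\varphi(x)\big]\nu(dy).
\]
Here $A$ is a symmetric nonnegative definite matrix, $b\in\R^d$, and $\nu$ is a nonnegative measure on $\R^d\setminus\{0\}$ with $\int(1\wedge|y|^2)\,d\nu<\infty$. The symbol of $L$ is
\[
\psi(\xi)=-A\xi\cdot\xi+ib\cdot\xi+\int\big[e^{i\xi\cdot y}-1-i1_{|y|\le1}\,\xi\cdot y\big]\nu(dy),
\]
so that $\Rea\psi\le0$. We are concerned with the Cauchy problem
\begin{equation}\label{par}
\partial_tu=L_tu-\lambda u+f\ \text{ in }E=[0,T]\times\R^d,\qquad u(0,\cdot)=0,
\end{equation}
where $\lambda\ge0$ and $L_t\in\LL$ depends measurably on $t$, and with the equation
\begin{equation}\label{ell}
\lambda u-Lu=f\ \text{ in }\R^d,
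\end{equation}
where $\lambda>0$. Given a further operator $L^0\in\LL$ with symbol $\psi^0$, we ask when
\begin{equation}\label{est}
|L^0u|_{L_p}\le C|f|_{L_p}.
\end{equation}
For $p=2$ this is decided by the size of the symbols. For $p\ne2$ the difficulty is that L\'evy symbols are not smooth.

Mikulevi\v{c}ius and Phonsom \cite{MP1} proved \eqref{est} for time-independent jump operators with comparable symbols under an additional assumption $\mathbf D(\kappa,l)$. It requires the rescaled L\'evy measures to dominate a fixed nondegenerate measure and to have bounded moments, and it imposes integrability conditions on the scaling factor. Their theorems extended \cite{DK,KK,Z}, and were carried over to a scale of spaces in \cite{MP2}. Kang and Park \cite{KP} treated kernels of low intensity. Dong and Ryu \cite{DR} recently solved \eqref{par} for time-measurable, very singular L\'evy measures of a fixed order $\sigma\in(0,2)$. In all these works the symbol is comparable to a function of $|\xi|$.

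Two kinds of results need no such profile. If $L_t=L^0$ and the symbol is sectorial, the parabolic estimate follows from Lamberton's theorem \cite{La}. If $L,L^0$ are symmetric jump operators and $\nu^0\le\nu$ \emph{as measures}, then $\psi^0/\psi$ is an $L_p$-multiplier of norm at most $p^*-1$, where $p^*=\max\{p,p/(p-1)\}$. This is due to Ba\~nuelos and Bogdan \cite{BB}; see also \cite{BBB}. Ba\~nuelos, Hormozi and Volberg \cite{BHV} have shown that these multipliers are of weak type $(1,1)$.

We prove that no hypothesis beyond the $L_2$ one is needed: \emph{for arbitrary L\'evy operators, \eqref{est} holds for one $p\in(1,\infty)$ if and only if it holds for all of them}. The passage from $L_2$ to $L_p$ costs at most the factor $2p^*$ in every dimension. For \eqref{par} we also obtain mixed norms with Muckenhoupt weights in time. Two features of the case $\nu^0\le\nu$ are lost in this generality. The constant grows like $2p^*$ rather than $p^*$, and the weak type $(1,1)$ inequality fails. The latter rules out a proof through the H\"ormander condition, the method of \cite{MP1}.

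In place of the Calder\'on--Zygmund decomposition we use the filling scheme of ergodic theory \cite{CO}, a discrete form of the Br\'ezis--Strauss decomposition \cite{BS}. Its use for singular integrals comes from Ouyang, Spector and Stockdale \cite{OSS}, and was developed for nonlocal operators in \cite{BHV}. There the nonlocal term outside the exceptional set is bounded pointwise, by comparing kernels. We have no such comparison. The new point is that the sign of this term and the sign of its integral are enough.

We do not treat coefficients depending on $x$ or weights in $x$; see \cite{CKP} for regular kernels. For general L\'evy measures, $A_p$ weights in $x$ are impossible \cite{DR}.

Section 2 contains the theorems and some examples. In Section 3 we pass from $L_2$ to $L_p$ for positive operators on a measure space. The theorems are proved in Section 4, and a weighted inequality on the line is left to the Appendix.

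\section{Notation and Main Results}

Functions are complex valued unless stated otherwise. We write $p'=p/(p-1)$, $p^*=\max\{p,p'\}$ and $z_\pm=\max\{\pm z,0\}$. The norm of an operator $R$ on $L_p$ is $\|R\|_p$.

For $L\in\LL$ put $[L]=|A|+|b|+\int(1\wedge|y|^2)\,d\nu$. By Taylor's formula,
\begin{equation}\label{W2}
|L\varphi|_{L_p}\le C(d)[L]\,|\varphi|_{W_p^2},\qquad1\le p\le\infty .
\end{equation}
The formal adjoint $L^*\in\LL$ has symbol $\bar\psi$. For $v\in L_p(\R^d)$ the distribution $Lv$ is defined by $\langle Lv,\varphi\rangle=\int vL^*\varphi\,dx$, $\varphi\in C_0^\infty$. Let
\[
H_p^L=\{v\in L_p(\R^d):Lv\in L_p(\R^d)\},
\]
with the graph norm. By Lemma \ref{gen} below, $C_0^\infty$ is dense in $H_p^L$, so these are the spaces used in \cite{MP1}.

Our result for \eqref{ell} is the following.

\begin{theorem}\label{t1}
Let $L,L^0\in\LL$, $\lambda>0$, $p\in(1,\infty)$, and
\[
K_e=\sup_{\xi\in\R^d}\frac{|\psi^0(\xi)|}{|\lambda-\psi(\xi)|}.
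\]
For each $f\in L_p(\R^d)$, \eqref{ell} has a unique solution $u\in L_p(\R^d)$, and $|u|_{L_p}\le\lambda^{-1}|f|_{L_p}$. This solution belongs to $H_p^{L^0}$ for every $f$ if and only if $K_e<\infty$. In that case
\begin{equation}\label{e1}
|L^0u|_{L_p}\le2p^*K_e\,|f|_{L_p},
\end{equation}
and no constant smaller than $K_e$ is admissible.
\end{theorem}

\begin{corollary}\label{c1}
Let $L,L^0\in\LL$ and $p\in(1,\infty)$.

a) If $|\psi^0|\le K|\psi|$, then $|L^0v|_{L_p}\le2p^*K|Lv|_{L_p}$ for $v\in H_p^L$. Moreover, $1_{\{\psi\ne0\}}\psi^0/\psi$ is an $L_p$-multiplier of norm at most $2p^*K$.

b) $H_p^L\subseteq H_p^{L^0}$ if and only if $|\psi^0|\le C(1+|\psi|)$ for some $C$.
\end{corollary}

For symmetric operators, part b) describes the inclusions between the $\psi$-Bessel potential spaces of order two of \cite{FJS}.

In \eqref{par} we assume throughout that $T<\infty$, that $A_t$, $b_t$ and $\nu_t(\Gamma)$ are measurable in $t$ for Borel $\Gamma$, and that $\int_0^T[L_t]\,dt<\infty$. This integral enters none of the estimates. The symbol of $L_t$ is $\psi_t$. A solution is a function $u\in C([0,T];L_p)$ such that, in the sense of distributions,
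\[
u(t)=\int_0^t[L_su(s)-\lambda u(s)+f(s)]\,ds,\qquad0\le t\le T.
\]
For a weight $w$ on $\R$ we set
\[
|f|_{L_{q,p}(w)}=\Big(\int_0^T|f(t)|_{L_p(\R^d)}^q\,w(t)\,dt\Big)^{1/q},
\]
and we omit $w$ when $w=1$. The Muckenhoupt class on $\R$ is denoted by $A_q$.

\begin{theorem}\label{t2}
Let $L^0\in\LL$, $\lambda\ge0$, $p,q\in(1,\infty)$, and
\begin{equation}\label{K}
K=\sup_{\xi\in\R^d}\ \sup_{0\le s<t\le T}\ \frac{(t-s)\,|\psi^0(\xi)|}{1+\int_s^t[\lambda-\Rea\psi_r(\xi)]\,dr}.
\end{equation}
For each $f\in L_1(0,T;L_p)$, \eqref{par} has a unique solution $u$, and $|u|_{L_{q,p}}\le(\lambda^{-1}\wedge T)|f|_{L_{q,p}}$. This solution belongs to $L_q(0,T;H_p^{L^0})$ for every $f\in L_{q,p}$ if and only if $K<\infty$. In that case
\begin{align}
|L^0u|_{L_p(E)}&\le4p^*K\,|f|_{L_p(E)},\label{e2}\\
|L^0u|_{L_{q,p}(w)}&\le C(p,q,[w]_{A_q})\,K\,|f|_{L_{q,p}(w)},\qquad w\in A_q.\label{e3}
\end{align}
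For $w=1$ no constant smaller than $K/6$ is admissible.
\end{theorem}

\begin{remark}\label{r1}
If $L_t=L$ does not depend on $t$, then
\[
K=\sup_\xi\frac{|\psi^0(\xi)|}{T^{-1}+\lambda-\Rea\psi(\xi)}.
\]
In general, $K\le N$ whenever $|\psi^0|\le N(\lambda-\Rea\psi_t)$ for a.e.\ $t$. No upper bound on $\psi_t$ is required. If also $|\psi_t|\le N'|\psi^0|$, then Corollary \ref{c1} and \eqref{e2} give $L_p$-estimates of $L_tu$ and $\partial_tu$.
\end{remark}

The last theorem shows how far these results can go.

\begin{theorem}\label{t3}
a) Fix $d\ge1$. Let $C_p$ be the smallest number that can replace $2p^*$ in \eqref{e1} for all $L,L^0\in\LL$ and $\lambda>0$. Then $C_p/p^*\to2$ as $p\to1$ and as $p\to\infty$.

b) There are $L,L^0\in\LL$ on $\R$, with real symbols satisfying $|\psi|\le|\psi^0|\le2|\psi|$, for which no inequality
\begin{equation}\label{weak}
\alpha\,|\{|L^0v|>\alpha\}|\le C|Lv|_{L_1},\qquad v\in C_0^\infty(\R),\ \alpha>0,
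\end{equation}
holds.
\end{theorem}

We do not determine the exact value of $C_p$ for a fixed $p\ne2$.

\subsection{Examples}

1. Suppose $\mathbf D(\kappa,l)$ of \cite{MP1} holds for the L\'evy measures of $L$ and $L^0$. By \cite[Lemma 7]{MP1} (arXiv numbering),
\[
|\psi^0(\xi)|\le C\kappa(1/|\xi|)^{-1}\le C'|\Rea\psi(\xi)|.
\]
Hence Theorems \ref{t1} and \ref{t2} contain both main theorems of \cite{MP1}. Under the assumptions of \cite{DR} one has $|\psi_t(\xi)|\le C|\xi|^\sigma\le C'|\Rea\psi_t(\xi)|$. Hence \cite[Theorem 2.3]{DR}, the unweighted main theorem of that paper, corresponds to $L^0=-(-\Delta)^{\sigma/2}$ in Remark \ref{r1}.

2. Let $L$ be any symmetric L\'evy operator and $\psi^0(\xi)=\psi(2\xi)$. Then $|\psi^0|\le4|\psi|$, and both theorems apply. The symbol may grow arbitrarily slowly, oscillate or have zeros, and the two L\'evy measures may be mutually singular.

3. Condition \eqref{K} allows $L_t$ to degenerate at every instant. Let $\mathcal A$ be a L\'evy operator in $v\in\R^k$ whose symbol satisfies $-\Rea\psi^{\mathcal A}(\eta)\ge c|\eta|^\sigma$, with $\sigma\in(0,2]$. Consider
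\[
\partial_tg+v\cdot\nabla_xg=\mathcal Ag+F,\qquad g(0)=0.
\]
The function $u(t,x,v)=g(t,x+tv,v)$ solves \eqref{par} with $\psi_t(\xi,\eta)=\psi^{\mathcal A}(\eta-t\xi)$. We have $|\eta-r\xi|\ge(t-s)|\xi|/4$ for $r$ in at least half of $(s,t)$. Therefore $K\le C(c,\sigma)$ for $\psi^0=-|\xi|^{\sigma/(1+\sigma)}$, and
\[
|(-\Delta_x)^{\sigma/(2+2\sigma)}g|_{L_p}\le C(c,\sigma)\,p^*\,|F|_{L_p}.
\]
For stable-like $\mathcal A$, an estimate of this kind was proved in \cite{CZ}.

\section{Auxiliary results}

\subsection{Difference quotients}

For $L\in\LL$ let $P_h^Lv(x)=\mathbf Ev(x+Z_h)$, where $Z$ is the L\'evy process with $\mathbf Ee^{i\xi\cdot Z_h}=e^{h\psi(\xi)}$; see \cite{Sa}. These are positive contractions on every $L_p$, and they form a strongly continuous semigroup if $p<\infty$. Set $D_h^L=h^{-1}(P_h^L-I)$.

\begin{lemma}\label{gen}
Let $p\in(1,\infty)$.

a) $C_0^\infty$ is dense in $H_p^L$. If $v\in H_p^L$, then $|D_h^Lv|_{L_p}\le|Lv|_{L_p}$, and $D_h^Lv\to Lv$ in $L_p$ as $h\to0$.

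b) If $v\in L_p$ and $|D_{h_n}^Lv|_{L_p}$ is bounded for some sequence $h_n\to0$, then $v\in H_p^L$.

In particular, $H_p^L$ is the domain of the generator of $P^L_h$ in $L_p$.
\end{lemma}

\begin{proof}
If $v\in H_p^L$, its mollifications $v_\varepsilon$ belong to $W_p^2$ and $Lv_\varepsilon=(Lv)_\varepsilon$. Thus $W_p^2$ is dense in $H_p^L$, and by \eqref{W2} so is $C_0^\infty$. The identity
\[
D_h^Lv=h^{-1}\int_0^hP_s^LLv\,ds
\]
holds on $C_0^\infty$ by the Fourier transform, and hence on $H_p^L$. This gives a).

For $v\in L_p$ and $\varphi\in C_0^\infty$ we have $\int\varphi D_h^Lv=\int vD_h^{L^*}\varphi\to\int vL^*\varphi$. Now b) follows by weak compactness.
\end{proof}

\subsection{The filling scheme}

In the rest of this section $(X,m)$ is a $\sigma$-finite measure space, and $P$ is a positive linear operator on $L_1(X)$ with $\|P\|_1<1$. The next lemma is essentially known (compare \cite{CO,BS} and \cite[Theorem 2.1]{BHV}). We include the proof.

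\begin{lemma}\label{fill}
Let $0\le f\in L_1\cap L_2$. For every $a>0$ there are nonnegative $u_a,\mu_a\in L_1$ such that, with $\Omega_a=\{u_a>0\}$,
\begin{gather}
f=\mu_a+(I-P)u_a,\qquad\mu_a=a\text{ on }\Omega_a,\qquad f\le\mu_a\le a\text{ on }\Omega_a^c,\label{f1}\\
\int\mu_a^2\le\int_{\Omega_a^c}f^2+\int_{\Omega_a}(2af-a^2).\label{f2}
\end{gather}
Moreover, there is a function $F\ge0$ such that $\Omega_a=\{F>a\}$ up to a null set for all but countably many $a$, and $|F|_{L_p}\le p'|f|_{L_p}$ for $p\in(1,2]$.
\end{lemma}

\begin{proof}
The map $u\mapsto(f-a+Pu)_+$ is a strict contraction of the positive cone of $L_1$. Let $u_a$ be its fixed point, and put
\[
\mu_a=f+Pu_a-u_a=\min\{a,f+Pu_a\}.
\]
Then \eqref{f1} holds. Since $\int Pu_a\le\int u_a$, we have $\int\mu_a\le\int f$. Thus $m(\Omega_a)<\infty$ and
\begin{equation}\label{f3}
0\le\int_{\Omega_a^c}(\mu_a-f)\le\int_{\Omega_a}(f-a).
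\end{equation}
On $\Omega_a^c$ we have $\mu_a^2\le f^2+2a(\mu_a-f)$. Together with \eqref{f3} this gives \eqref{f2}.

Comparing the iterates started from $0$, we see that $u_a$ is nonincreasing in $a$. Let $F=\sup_aa1_{\Omega_a}$, with $a$ running over the positive rationals. Then $\{F>a\}\subseteq\Omega_a\subseteq\{F\ge a\}$ up to null sets, and $m(F=a)=0$ for all but countably many $a$. By \eqref{f3},
\[
a\,m(F>a)\le\int_{\{F>a\}}f\quad\text{for a.e. }a.
\]
Multiplying by $pa^{p-2}$ and integrating over $(0,k)$, we obtain
\[
\int(F\wedge k)^p\le p'\int f(F\wedge k)^{p-1}<\infty .
\]
Apply H\"older's inequality and let $k\to\infty$.
\end{proof}

\subsection{From $L_2$ to $L_p$}

The following proposition is the main step of the paper. The operators $P$ and $Q$ need not commute or be related in any way.

\begin{proposition}\label{key}
Let $P,Q$ be positive linear operators on $L_1(X)$ with $\|P\|_1<1$ and $\|Q\|_1\le1$, and let $R=(I-Q)(I-P)^{-1}$. Assume that $|Rf|_{L_2}\le N|f|_{L_2}$ for $f\in L_1\cap L_2$. Then
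\[
|Rf|_{L_p}\le2p'N|f|_{L_p},\qquad f\in L_1\cap L_2,\quad1<p\le2.
\]
\end{proposition}

\begin{proof}
We may assume $N>0$. In Steps 1--3 we take $1<p\le4/3$, $f\ge0$ and $|f|_{L_p}=1$, and we put $g=Rf/N\in L_1\cap L_2$.

1. Fix $a>0$. By \eqref{f1}, $g=H+V$, where $H=R\mu_a/N$ and $V=(I-Q)u_a/N$. We use only three facts:
\begin{equation}\label{three}
\int H^2\le\int\mu_a^2,\qquad V\le0\text{ on }\Omega_a^c,\qquad\int V\ge0.
\end{equation}
The first is the hypothesis. The second holds because $u_a=0$ on $\Omega_a^c$ and $Qu_a\ge0$. The third holds because $\|Q\|_1\le1$.

2. \emph{The positive part.} On $\Omega_a^c$ we have $g_+\le|H|$. Hence, by \eqref{f2},
\begin{equation}\label{p1}
\int_{\Omega_a^c}(g_+^2-f^2)+\int_{\Omega_a}(a^2-2af)\le0.
\end{equation}
For $x,y\ge0$ let
\[
U_a(x,y)=\begin{cases}y^2-x^2&\text{if }x+y\le a,\\a^2-2ax&\text{if }x+y>a.\end{cases}
\]
This is Burkholder's weak type function \cite{Bu}. The way we integrate it in $a$ is taken from \cite{BM}, and the pointwise comparison below is close to \cite[Lemma 3.2]{BHV}.

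Note that $a^2-2ax=(a-x)^2-x^2$. Therefore $U_a(x,y)\le a^2-2ax$ always, and $U_a(x,y)\le y^2-x^2$ if $x\le a$. Since $f\le a$ on $\Omega_a^c$, \eqref{p1} gives $\int U_a(f,g_+)\le0$. A direct computation shows that
\[
\int_0^\infty a^{p-3}U_a(x,y)\,da=\frac{2}{p(2-p)}\,(x+y)^{p-1}\big(y-(p'-1)x\big).
\]
The integral of the absolute value is at most $C(p)(x+y)^p$, so Fubini's theorem applies. It yields
\[
\int g_+(f+g_+)^{p-1}\le(p'-1)\int f(f+g_+)^{p-1}.
\]
Add $\int f(f+g_+)^{p-1}$ to both sides and use H\"older's inequality. This gives the first of the bounds
\begin{equation}\label{p2}
|f+g_+|_{L_p}\le p',\qquad\int g_+^p\le(p'-1)(p')^{p-1}=\frac{(p')^p}{p},
\end{equation}
and the second then follows from the preceding display.

3. \emph{The negative part.} Let $\tau=a/2$. On $\Omega_a^c$, where $V\le0$,
\[
(-g-\tau)_+\le(-H-\tau)_+-V.
\]
On $\Omega_a$ we use $(-g-\tau)_++g\le g_+$ and $-H\le(-H-\tau)_++\tau$ to get
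\[
(-g-\tau)_+=(-g-\tau)_++g-H-V\le g_++\tau+(-H-\tau)_+-V.
\]
Integrate these inequalities over $\Omega_a^c$ and $\Omega_a$ and add. The term $-\int V$ can be dropped by \eqref{three}. Since $(-H-\tau)_+\le H^2/(4\tau)$, we obtain from \eqref{f2}
\begin{align*}
\int\Big(g_--\frac a2\Big)_+&\le\int_{\Omega_a}\Big(g_++\frac a2\Big)+\frac1{2a}\int\mu_a^2\\
&\le\int_{\Omega_a}(f+g_+)+\frac1{2a}\int_{\{f\le a\}}f^2.
\end{align*}
Multiply by $a^{p-2}$ and integrate over $(0,\infty)$. With $\delta=p-1$ and $F$ from Lemma \ref{fill},
\[
\frac{2^{\delta}}{p\delta}\int g_-^p\le\frac1\delta\int(f+g_+)F^{p-1}+\frac1{2(2-p)}\le\frac{(p')^p}{\delta}+\frac1{2(2-p)}.
\]
The last step uses H\"older's inequality, \eqref{p2} and $|F|_{L_p}\le p'$. Combining this with \eqref{p2},
\[
\int|g|^p\le\Big(\frac1p+2^{-\delta}p\Big)(p')^p+\frac{2^{-p}p}{2-p}\,\delta.
\]
For $p\le4/3$ we have
\[
\frac1p\le1-\frac{3\delta}4,\qquad2^{-\delta}p\le\frac{1+\delta}{1+\delta/2}\le1+\frac\delta2,\qquad\frac{2^{-p}p}{2-p}\le1\le\frac{(p')^p}4.
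\]
Hence $\int|g|^p\le2(p')^p$.

4. For real $f$ and $p\le4/3$, Step 3 gives
\[
|Rf|_{L_p}\le2^{1/p}p'N\big(|f_+|_{L_p}+|f_-|_{L_p}\big)\le2p'N|f|_{L_p}.
\]
For complex $f$, apply this to $\Rea(e^{i\theta}f)$ and average the $p$-th powers over $\theta$.

If $4/3<p\le2$, the Riesz--Thorin theorem between the exponents $4/3$ and $2$ gives the constant $8^{2-4/p'}N$. The function $\log(2z)-(2-4/z)\log8$ decreases on $[2,4]$ and vanishes at $z=4$. So this constant is at most $2p'N$.
\end{proof}

\section{Proof of the main results}

We first represent the solutions. Then we estimate the difference quotients
\[
D_h:=D_h^{L^0}=h^{-1}(P_h^{L^0}-I)
\]
of the solutions in $L_2$, pass to $L_p$ by Proposition \ref{key}, and let $h\to0$.

\subsection{Existence and uniqueness}

By Lemma \ref{gen}, the unique solution of \eqref{ell} in $L_p$ is
\begin{equation}\label{Ge}
u=G_\lambda f=\int_0^\infty e^{-\lambda t}P_t^Lf\,dt,
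\end{equation}
and $\|G_\lambda\|_p\le1/\lambda$.

We turn to \eqref{par}. Integrating $(A_r,b_r,\nu_r)$ over $(s,t)$ gives a L\'evy triplet. So there is a probability measure $m_{s,t}$ with characteristic function $\exp\int_s^t\psi_r\,dr$, and it is weakly continuous in $(s,t)$. The operators
\[
S(t,s)v=\int v(\cdot+y)\,m_{s,t}(dy)
\]
are positive contractions on every $L_p$, strongly continuous in $(s,t)$ if $p<\infty$. They commute with $D_h$, and $S(t,r)S(r,s)=S(t,s)$.

\begin{lemma}\label{sol}
For $f\in L_1(0,T;L_p)$, the unique solution of \eqref{par} is
\begin{equation}\label{Gp}
u(t)=G_\lambda f(t)=\int_0^te^{-\lambda(t-s)}S(t,s)f(s)\,ds,
\end{equation}
and $|u|_{L_{q,p}}\le(\lambda^{-1}\wedge T)|f|_{L_{q,p}}$.
\end{lemma}

\begin{proof}
The bound is Young's inequality. Replacing $u$ by $e^{\lambda t}u$, we may take $\lambda=0$. For $v\in C_0^\infty$ by the Fourier transform, and then for $v\in W_p^2$ by \eqref{W2},
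\[
S(t,s)v-v=\int_s^tL_rS(r,s)v\,dr=\int_s^tS(t,r)L_rv\,dr.
\]
By the first equality and Fubini's theorem, \eqref{Gp} is a solution when $f\in L_1(0,T;W_p^2)$. The general case follows by approximation.

Let $u$ be a solution with $f=0$. Its mollification $u_\varepsilon$ in $x$ is a solution in $C([0,T];W_p^2)$. By the second equality, $s\mapsto S(t,s)u_\varepsilon(s)$ is absolutely continuous in $L_p$ with zero derivative. Hence $u_\varepsilon(t)=0$, and $u=0$.
\end{proof}

From now on $G_\lambda$ denotes either \eqref{Ge} on $X=\R^d$ or \eqref{Gp} on $X=E$.

\subsection{$L_2$-estimates}

\begin{lemma}\label{L2}
For every $h>0$, $\|D_hG_\lambda\|_2\le K_e$ in the elliptic case and $\|D_hG_\lambda\|_2\le2K$ in the parabolic case.
\end{lemma}

\begin{proof}
Since $\Rea\psi^0\le0$, the symbol of $D_h$ satisfies $h^{-1}|e^{h\psi^0}-1|\le|\psi^0|$. The elliptic bound follows from Plancherel's theorem.

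In the parabolic case we may assume $0<K<\infty$. By \eqref{K},
\[
\int_s^t[\lambda-\Rea\psi_r(\xi)]\,dr\ge\big((t-s)|\psi^0(\xi)|/K-1\big)_+.
\]
Taking the Fourier transform in $x$, we get
\[
|\widehat{D_hG_\lambda f}(t,\xi)|\le\int_0^tk_\xi(t-s)\,|\hat f(s,\xi)|\,ds,
\]
where $k_\xi(r)=|\psi^0(\xi)|\exp\{-(r|\psi^0(\xi)|/K-1)_+\}$. As $\int_0^\infty k_\xi(r)\,dr\le2K$, Young's inequality and Plancherel's theorem finish the proof.
\end{proof}

\subsection{$L_p$-estimates and proof of Theorem \ref{t1}}

\begin{lemma}\label{Lp}
In both cases, $\|D_hG_\lambda\|_p\le2p^*\|D_hG_\lambda\|_2$ for $h>0$ and $p\in(1,\infty)$.
\end{lemma}

\begin{proof}
Let $p\le2$ and $n>0$. Put $P=nG_{\lambda+n}$ and $Q=P_h^{L^0}$. Both are positive, and $\|Q\|_1\le1$. Also $\|P\|_1<1$, because $\lambda>0$ in the elliptic case and $T<\infty$ in the parabolic case. The resolvent identity
\[
G_\lambda-G_{\lambda+n}=nG_{\lambda+n}G_\lambda
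\]
holds in both cases. For \eqref{Gp} it follows from $S(t,r)S(r,s)=S(t,s)$. It shows that $(I-P)^{-1}=I+nG_\lambda$, and so
\[
(I-Q)(I-P)^{-1}=-nhD_h(G_\lambda+n^{-1}I).
\]
By Proposition \ref{key},
\[
\|D_h(G_\lambda+n^{-1}I)\|_p\le2p'\|D_h(G_\lambda+n^{-1}I)\|_2.
\]
The operator $D_h$ is bounded, so we can let $n\to\infty$.

For $p>2$ we use duality. Since $D_h$ and $G_\lambda$ commute, the adjoint of $D_hG_\lambda$ has the same form. In the elliptic case it corresponds to $L^*$ and $(L^0)^*$. In the parabolic case, after the change of variable $t\mapsto T-t$, it corresponds to $L_{T-t}^*$ and $(L^0)^*$.
\end{proof}

If $K_e<\infty$, Lemmas \ref{L2} and \ref{Lp} give $|D_hu|_{L_p}\le2p^*K_e|f|_{L_p}$ for all $h$. By Lemma \ref{gen}, $u\in H_p^{L^0}$ and \eqref{e1} holds.

Conversely, suppose $u\in H_p^{L^0}$ for every $f$. By the closed graph theorem, \eqref{est} holds with some $C$, and then $\|D_hG_\lambda\|_p\le C$ by Lemma \ref{gen}. Fix $\xi$ and $\varphi\in C_0^\infty$ with $|\varphi|_{L_p}=1$, and set
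\[
\varphi_\varepsilon(x)=\varepsilon^{d/p}\varphi(\varepsilon x)e^{i\xi\cdot x}.
\]
For any finite nonnegative measure $\mu$, as $\varepsilon\to0$,
\begin{equation}\label{wave}
\Big|\int\varphi_\varepsilon(\cdot+y)\,\mu(dy)-\varphi_\varepsilon\int e^{i\xi\cdot y}\mu(dy)\Big|_{L_p}\le\int|\varphi(\cdot+\varepsilon y)-\varphi|_{L_p}\,\mu(dy)\to0.
\end{equation}
Testing $D_hG_\lambda$ on $\varphi_\varepsilon$ therefore gives
\[
h^{-1}|e^{h\psi^0(\xi)}-1|\le C|\lambda-\psi(\xi)|.
\]
Letting $h\to0$, we find $K_e\le C$. This proves Theorem \ref{t1}.

\begin{proof}[Proof of Corollary \ref{c1}]
We have $|\psi|\le|\lambda-\psi|$. So in a), $K_e\le K$ for every $\lambda>0$. Apply \eqref{e1} with $f=\lambda v-Lv$ and let $\lambda\to0$. The multipliers $\psi^0/(\lambda-\psi)$ converge boundedly and pointwise to $-1_{\{\psi\ne0\}}\psi^0/\psi$, which gives the second claim.

Part b) is Theorem \ref{t1} with $\lambda=1$, since $|1-\psi|$ is comparable to $1+|\psi|$.
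\end{proof}

\subsection{Proof of Theorem \ref{t2}}

Existence, uniqueness and the bound on $u$ are in Lemma \ref{sol}.

1. \emph{Sufficiency.} Let $K<\infty$ and $\mathcal T=D_hG_\lambda$. By Lemmas \ref{L2} and \ref{Lp}, $\|\mathcal T\|_p\le4p^*K$.

We claim the following. If $\mathcal T$ has norm at most $N$ on $L_{r,p}$, then its norm on $L_{q,p}(w)$ is at most $C(q,r,[w]_{A_{q/r}})N$, for all $q>r$ and $w\in A_{q/r}$.

Let $f\in L_{q,p}(w)$. By H\"older's inequality, $f\in L_{r,p}$. For $0\le s<t\le s'$ and $t\le T$,
\[
\mathcal Tf(t)=e^{-\lambda(t-s)}S(t,s)\mathcal Tf(s)+\mathcal T(1_{(s,s')}f)(t).
\]
Set $U(t)=|\mathcal Tf(t)|_{L_p}$ and $\Phi(t)=N|f(t)|_{L_p}$ on $[0,T]$, and extend both by zero. Then $U$ is bounded. Since $S(t,s)$ is a contraction,
\[
\int_s^{s'}(U(t)-U(s))_+^r\,dt\le\int_s^{s'}\Phi(t)^r\,dt
\]
for all real $s<s'$. The claim now follows from Lemma \ref{good} in the Appendix.

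The claim with $r=p$ and $w=1$ bounds $\mathcal T$ on $L_{q,p}$ for $q\ge p$. The time-reversed adjoint of $\mathcal T$ has the same form and the same $K$, so it is bounded on $L_{q',p'}$ for $q'\ge p'$. Thus the norm of $\mathcal T$ on $L_{q,p}$ is at most $C(p,q)K$ for every $q\in(1,\infty)$.

If $w\in A_q$, then $w\in A_{q/r}$ for some $r\in(1,q)$, with $r$ and $[w]_{A_{q/r}}$ controlled by $q$ and $[w]_{A_q}$; see \cite[Chapter 7]{G}. Using the claim once more,
\[
|D_hu|_{L_{q,p}(w)}\le C(p,q,[w]_{A_q})K|f|_{L_{q,p}(w)}
\]
uniformly in $h$. By Fatou's lemma, $\liminf_n|D_{1/n}u(t)|_{L_p}<\infty$ for a.e.\ $t$. For these $t$, Lemma \ref{gen} gives $u(t)\in H_p^{L^0}$ and $D_{1/n}u(t)\to L^0u(t)$. Fatou's lemma now yields \eqref{e2} and \eqref{e3}.

2. \emph{Necessity.} Suppose $u\in L_q(0,T;H_p^{L^0})$ for every $f\in L_{q,p}$. By the closed graph theorem, $|L^0u|_{L_{q,p}}\le C|f|_{L_{q,p}}$ for some $C$. By Lemma \ref{gen} the same bound holds for $D_hu$.

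Fix $\xi$ and $s<t$, and let $\rho(r)=\lambda-\Rea\psi_r(\xi)\ge0$. Divide $(s,t)$ into $1+\lfloor\int_s^t\rho\rfloor$ equal intervals. One of them, $J=(s_0,s_0+\ell)$, satisfies
\[
\int_J\rho\le1,\qquad\ell\ge\frac{t-s}{1+\int_s^t\rho}.
\]
Take
\[
f(r)=1_J(r)\exp\Big\{i\int_{s_0}^r\Ima\psi_\theta(\xi)\,d\theta\Big\}\varphi_\varepsilon,
\]
so that $|f|_{L_{q,p}}=\ell^{1/q}$. Put $d_h=h^{-1}|e^{h\psi^0(\xi)}-1|$. By \eqref{wave} and dominated convergence, for $r\in J$,
\[
\lim_{\varepsilon\to0}|D_hu(r)|_{L_p}=d_h\int_{s_0}^r\exp\Big\{-\int_{r'}^r\rho\Big\}\,dr'\ge\frac{d_h(r-s_0)}e.
\]
Taking norms in $L_q(J)$, we get $d_h\ell\le e(q+1)^{1/q}C\le2eC$. Letting $h\to0$ gives $K\le2eC\le6C$. Theorem \ref{t2} is proved.

\subsection{Proof of Theorem \ref{t3}}

a) We know that $C_p\le2p^*$, and $C_p=C_{p'}$ by duality. It remains to bound $C_p$ from below as $p\to1$. Let $p<2$. On $\Z^n$ consider
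\[
\Lambda v(z)=\sum_{i=1}^n[v(z-e_i)-v(z)],\qquad\Lambda^*v(z)=\sum_{i=1}^n[v(z+e_i)-v(z)].
\]
We first show that
\begin{equation}\label{disc}
|\Lambda^*v|_{\ell_p}\le C_p|\Lambda v|_{\ell_p},\qquad v\in\ell_p(\Z^n).
\end{equation}
It is enough to consider finitely supported $v$. Choose $y_1,\dots,y_n\in\R^d$ linearly independent over the rationals. Let
\[
L\varphi(x)=\sum_i[\varphi(x-y_i)-\varphi(x)],\qquad L^0=L^*.
\]
Then $|\psi^0|=|\psi|$, so $K_e\le1$ for all $\lambda>0$. Letting $\lambda\to0$, we obtain $|L^*\varphi|_{L_p}\le C_p|L\varphi|_{L_p}$ for $\varphi\in C_0^\infty$. Take
\[
\varphi(x)=\sum_zv(z)\,\eta\Big(x-\sum_iz_iy_i\Big),\qquad0\ne\eta\in C_0^\infty.
\]
If the support of $\eta$ is small enough, the finitely many translates involved are disjoint. Then $|L\varphi|_{L_p}=|\Lambda v|_{\ell_p}|\eta|_{L_p}$ and $|L^*\varphi|_{L_p}=|\Lambda^*v|_{\ell_p}|\eta|_{L_p}$. This proves \eqref{disc}.

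Now let $\rho\in(0,1)$. Put $v(z)=\rho^{z_1+\dots+z_n}$ on the orthant $O=\{z:z_i\ge0\text{ for all }i\}$, and $v=0$ elsewhere. Then $\Lambda v=0$ outside $O$, and on $O$
\[
-\Lambda v/v=\sum_i\big(1-\rho^{-1}1_{\{z_i\ge1\}}\big).
\]
Under the probability $v^p/|v|_{\ell_p}^p$ the $z_i$ are independent, and $z_i\ge1$ with probability $\rho^p$. The sum above thus has mean $n(1-\rho^{p-1})$ and variance $n\rho^{p-2}(1-\rho^p)$. As $p<2$,
\[
|\Lambda v|_{\ell_p}/|v|_{\ell_p}\le n(1-\rho^{p-1})+\big(n\rho^{p-2}(1-\rho^p)\big)^{1/2}.
\]
On the other hand, $\Lambda^*v=-n(1-\rho)v$ on $O$. At the points with $z_i=-1$ and all other coordinates nonnegative, $\Lambda^*v(z)=v(z+e_i)$. Elsewhere $\Lambda^*v=0$. Hence
\[
|\Lambda^*v|_{\ell_p}^p/|v|_{\ell_p}^p=n^p(1-\rho)^p+n(1-\rho^p).
\]
Fix $M>0$, take $\rho=1-M/n$ and let $n\to\infty$. By \eqref{disc},
\[
C_p\ge\frac{(M^p+pM)^{1/p}}{(p-1)M+(pM)^{1/2}}.
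\]
With $M=(p-1)^{-3}$ this becomes
\[
(p-1)C_p\ge\frac{\big(1+p(p-1)^{3(p-1)}\big)^{1/p}}{1+(p(p-1))^{1/2}}.
\]
The right side tends to $2$ as $p\to1$, and $(p-1)p^*\to1$. This proves a).

b) Let $\sigma$ be the Riesz product $\prod_{j\ge1}(1+\cos(2\pi4^jy))$, regarded as a $1$-periodic measure on $\R$. Its Fourier coefficients satisfy $c_0=1$ and $0\le c_k\le1/2$ for $k\ne0$. Let $\phi(y)=(1-|y|)_+$ and $\nu=\phi\sigma$. Since $\sum_k\phi(y+k)=1$, both $\nu$ and $\phi\,dy$ are symmetric probability measures on $[-1,1]$. Set
\[
Lv=\nu*v-v,\qquad L^0v=\phi*v-v.
\]
The function $\hat\phi(\xi)=\int e^{i\xi y}\phi(y)\,dy=(2\sin(\xi/2)/\xi)^2$ is nonnegative, and
\[
\sum_k\hat\phi(\xi+2\pi k)=1,\qquad\hat\nu(\xi)=\sum_kc_k\hat\phi(\xi+2\pi k).
\]
Therefore $\frac12(1-\hat\phi)\le1-\hat\nu\le1-\hat\phi$. That is, $|\psi|\le|\psi^0|\le2|\psi|$.

For $k\ge1$, the image of $\nu^{*k}$ on $\R/\Z$ is the Riesz product
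\[
\prod_{j\ge1}\big(1+2^{1-k}\cos(2\pi4^jy)\big).
\]
A Riesz product with these frequencies whose coefficients are not square summable is singular \cite[Chapter V, \S7]{Zy}. So every $\nu^{*k}$ is singular. For $\lambda\in(0,1)$ the measure
\[
W=\sum_{k\ge0}(1+\lambda)^{-k-1}\nu^{*k}
\]
is therefore singular. It has mass $1/\lambda$, it satisfies $\lambda W-LW=\delta_0$, and
\[
\int y^2\,dW\le\sum_kk(1+\lambda)^{-k-1}=\lambda^{-2}.
\]

Suppose \eqref{weak} holds. Since $L$ and $L^0$ are bounded on $L_1$, it holds for all $v\in L_1$. Take $v_\varepsilon=W*(2\varepsilon)^{-1}1_{[-\varepsilon,\varepsilon]}$. Then $|Lv_\varepsilon|_{L_1}\le2$. Because $W$ is singular, $v_\varepsilon\to0$ a.e., and so $L^0v_\varepsilon\to g:=\phi*W$ a.e. By Fatou's lemma,
\[
|\{g>\alpha\}|\le2C/\alpha,\qquad\alpha>0.
\]
Also $0\le g\le1/\lambda$. Let $r=(2/\lambda)^{1/2}$. By Chebyshev's inequality, $W([-r,r])\ge1/(2\lambda)$. Hence
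\begin{align*}
\frac1{2\lambda}\le\int_{|x|\le r+1}g\,dx&\le2(r+1)+\int_1^{1/\lambda}|\{g>\alpha\}|\,d\alpha\\
&\le2(r+1)+2C\log\frac1\lambda.
\end{align*}
This is false for small $\lambda$. Theorem \ref{t3} is proved.

\section{Appendix}

We prove the inequality used for \eqref{e3}. It is a one-sided version of the good-$\lambda$ argument of \cite{Sh}. Let $\mathcal M$ be the noncentered Hardy--Littlewood maximal operator on $\R$, and let $\mathcal M_rU=(\mathcal M|U|^r)^{1/r}$.

We need two facts about $w\in A_{q/r}$; see \cite[Chapter 7]{G}. First, $\mathcal M_r$ is bounded on $L_q(w)$. Second, there are $C,\varepsilon>0$ such that $w(\Gamma)\le C(|\Gamma|/|I|)^\varepsilon w(I)$ for every measurable subset $\Gamma$ of an interval $I$. All constants depend only on $q$, $r$ and $[w]_{A_{q/r}}$.

\begin{lemma}\label{good}
Let $1<r<q<\infty$ and $w\in A_{q/r}$. Let $U,\Phi\ge0$ be measurable on $\R$, with $U$ bounded and compactly supported. Assume that
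\[
\int_s^{s'}(U(t)-U(s))_+^r\,dt\le\int_s^{s'}\Phi(t)^r\,dt\qquad\text{for all }s<s'.
\]
Then $|U|_{L_q(w)}\le C(q,r,[w]_{A_{q/r}})\,|\Phi|_{L_q(w)}$.
\end{lemma}

\begin{proof}
Let $\alpha,\gamma>0$. The set $\{\mathcal M_rU>\alpha\}$ is open and bounded, and it contains $\{U>2\alpha\}$ up to a null set. Let $I=(t_0,t_1)$ be one of its components. Since $\mathcal M_rU(t_0)\le\alpha$, the mean of $U^r$ over $(t_0-|I|,t_0)$ is at most $\alpha^r$. So $U(s)\le\alpha$ for some $s$ in that interval.

If $I$ contains a point where $\mathcal M_r\Phi\le\gamma\alpha$, then
\[
\alpha^r\,|\{t\in I:U(t)>2\alpha\}|\le\int_s^{t_1}\Phi^r\,dt\le2|I|(\gamma\alpha)^r.
\]
Passing to $w$ and summing over the components, we obtain
\[
w(U>2\alpha)\le C\gamma^{r\varepsilon}w(\mathcal M_rU>\alpha)+w(\mathcal M_r\Phi>\gamma\alpha).
\]
Multiply by $q\alpha^{q-1}$, integrate in $\alpha$, and use the boundedness of $\mathcal M_r$. This gives
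\[
|U|_{L_q(w)}^q\le C\gamma^{r\varepsilon}|U|_{L_q(w)}^q+C\gamma^{-q}|\Phi|_{L_q(w)}^q.
\]
The left side is finite, so it remains to choose $\gamma$ small.
\end{proof}

\end{document}
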